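\documentclass[12pt]{amsart}
\usepackage{amssymb,url}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{rk}[subsection]{Remark}
\numberwithin{equation}{section}

\newcommand{\al}{\alpha}
\newcommand{\PPP}{{\mathcal P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}

\title[Alexander polynomials of pencil-type arrangements]
{On the exact Alexander polynomials of pencil-type arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 14H50; Secondary: 14C21, 32S35, 32S55}
\keywords{plane curves; Halphen pencils; Milnor fibers; Alexander polynomials}

\begin{abstract}
Dimca, Pokora and Sticlaru gave lower bounds for the multiplicities of certain roots of the Alexander polynomial of a union of members of a Halphen pencil of index $k$. We prove that these bounds are equalities outside an explicit list of cases, each of which occurs. We also compute the whole Alexander polynomial, with no hypothesis on the singularities, when there are at least $6+6/k$ reduced members. Thus nine reduced members suffice for every Halphen pencil, and twelve for every pencil. The number nine is optimal: the formula can fail for each number of members from three to eight.
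\end{abstract}

\maketitle

\section{Introduction}

Let $C:f=0$ be a reduced curve of degree $d$ in the complex plane $\PP^2$, with $r$ irreducible components and complement $U$. Multiplication by $\zeta=\exp(2\pi i/d)$ is the monodromy of the Milnor fiber $F:f=1$ in $\C^3$. Its characteristic polynomial on $H^1(F,\C)$ is the {\it Alexander polynomial} $\Delta_C(t)$. We write $m(\al)$ for the multiplicity of $\al$ as a root of $\Delta_C(t)$.

By a {\it pencil} $\PPP$ we always mean a pencil spanned by two coprime forms $g_1,g_2\in\C[x,y,z]$ of degree $m$, whose generic member is irreducible. Following \cite{DPS}, it is a {\it Halphen pencil of index} $k\geq 2$ if $g_2=h^k$, where $h$ is not a proper power. A {\it pencil-type arrangement} is the support of a union of $\ell\geq 3$ members of $\PPP$. It is {\it reduced} when all these members are reduced.

The two general results of Dimca, Pokora and Sticlaru \cite[Theorems 3.3 and 3.4]{DPS} concern a Halphen pencil of index $k$. If $C$ consists of $\ell$ reduced members, then
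\begin{equation}\label{DPS1}
m(\al)\geq \ell-1 \quad\text{for every primitive $k\ell$-th root of unity $\al$.}
\end{equation}
If $h$ is reduced and $C$ consists of $\ell-1$ reduced members and the curve $h=0$, then
\begin{equation}\label{DPS2}
m(\al)\geq \ell-2 \quad\text{whenever } \al^{k(\ell-1)+1}=1.
\end{equation}
The exact Alexander polynomials of the examples in \cite{DPS} were found by computer.

Cogolludo-Agust\'in and M\u acinic \cite{CM} have since extended these lower bounds. They also gave combinatorial upper bounds for the roots of prime power order. With these tools, M\u acinic \cite{Ma} computed $\Delta_C(t)$ for conic-line arrangements in pencils of cubics with nine distinct base points, up to some multiplicities when $\ell=4$ or $6$. For a union of {\it generic} members of a pencil, Cogolludo-Agust\'in and Elduque \cite{CE} determined $\pi_1(U)$. Special members can give a larger Alexander polynomial, as the arrangement $(x^3-y^3)(y^3-z^3)(x^3-z^3)=0$ shows.

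In this note the members, the base points and the orders of the roots are arbitrary. We prove that {\it \eqref{DPS1} is an equality unless $(k,\ell)=(2,3)$}. For $\al\neq1$ of order $\nu$, we prove that {\it \eqref{DPS2} is an equality unless $\ell=3$ or $(\ell,\nu)$ is one of $(4,4)$, $(4,10)$, $(6,6)$}. See Theorems \ref{thmR} and \ref{thmN}. Each of these exceptions occurs, by Theorem \ref{thmExc}.

Our main result, Theorem \ref{thmMain}, controls all the other roots too. For instance, suppose that $C$ consists of $\ell\geq 6+6/k$ reduced members and that $h^k$ is the only multiple member, with $k=1$ if there is none. Then
\begin{equation}\label{formula}
\Delta_C(t)=(t-1)^{r-\ell+1}\,\frac{(t^{k\ell}-1)^{\ell-1}}{t^\ell-1}.
\end{equation}
There is a similar formula when the pencil has a second multiple member. Theorem \ref{thmSharp} shows that {\it the formula holds for all unions of $\ell$ reduced members of Halphen pencils if and only if $\ell\geq 9$}. It also shows that the bound $6+6/k$ is optimal for pencils containing a $k$-th power, when $k=2$ or $k\geq 6$. Five pairs $(k,\ell)$ remain undecided, see Remark \ref{rkOpen}.

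The note is organized as follows. In Section 2 we isolate the factor of $\Delta_C(t)$ which does not come from the pencil, and we prove an inequality for its roots. In Section 3 we deduce the exact formulas. Section 4 contains the constructions of pencils which are used in Section 5 to prove optimality. In Section 6 we treat conic-line arrangements in elliptic pencils for all $\ell$. This covers the Hesse arrangement of conics and settles the multiplicities left open in \cite{Ma}.

\section{A general inequality for pencil-type arrangements}

In this section $C$ is any pencil-type arrangement, reduced or not. The function $\theta=g_1/g_2$ maps $U$ onto the complement $T$ of $\ell$ points in $\PP^1$. Let $\Sigma$ be the normalization of $T$ in the field $\C(F)$. The composition $F\to U\to T$ factors through a morphism $\tilde\theta:F\to\Sigma$ with connected generic fiber. The group $\mu_d$ generated by $\zeta$ acts on $\Sigma$. The quotient is $T$, because $\C(\theta)$ is algebraically closed in $\C(U)$. In particular $\tilde\theta$ is surjective.

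The map $\tilde\theta^*$ embeds $H^1(\Sigma,\Q)$ onto a subrepresentation $V$ of $H^1(F,\Q)$. The invariant parts of $V$ and $H^1(F,\Q)$ have dimensions $b_1(T)=\ell-1$ and $b_1(U)=r-1$. Hence
\begin{equation}\label{defE}
\Delta_C(t)=(t-1)^{r-\ell}\,\Delta_\Sigma(t)\,E_C(t),
\end{equation}
where $\Delta_\Sigma$ is the characteristic polynomial of $\zeta$ on $H^1(\Sigma,\Q)$, and $E_C$ is a product of cyclotomic polynomials with $E_C(1)\neq0$. The roots of $E_C$ are the eigenvalues different from $1$ on $H^1(F,\Q)/V$. We call $E_C$ the {\it excess factor}.

For a root of unity $\al$ of order $\nu\geq 2$ we set
$$\delta(\al)=\max\{\,j/\nu \ :\ 1\leq j\leq \nu/2,\ \gcd(j,\nu)=1\,\}.$$
This equals $\frac12$ for $\nu=2$. For $\nu>2$ it equals $\frac12-\frac1{2\nu}$, $\frac12-\frac1\nu$ or $\frac12-\frac2\nu$, according as $\nu$ is odd, divisible by $4$, or congruent to $2$ modulo $4$. Thus $\delta(\al)>1/3$, except that
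\begin{equation}\label{table}
\delta(\al)=\tfrac16,\ \tfrac14,\ \tfrac3{10},\ \tfrac13 \quad\text{for}\quad \nu=6,\ 4,\ 10,\ 3 \text{ respectively.}
\end{equation}

We call a regular $1$-form on $F$ {\it logarithmic} if it has logarithmic poles on a normal crossing compactification. By Deligne \cite{De}, such forms are closed, and their classes together with the conjugate classes span $H^1(F,\C)$. The next lemma is a version of the link between Milnor fiber cohomology and Jacobian syzygies used in \cite{DS}. We give $dx,dy,dz$ degree one.

\begin{lem}\label{lemEta}
Let $\omega$ be a logarithmic $1$-form on $F$ on which the monodromy acts by $\zeta^q$, with $0<q<d$. There is a homogeneous polynomial $1$-form $\eta$ of degree $q$ on $\C^3$ such that $\eta|_F=\omega$, the contraction of $\eta$ with the Euler field is zero, and $f$ divides $df\wedge\eta$.
\end{lem}

\proof
On the hypersurface $s^d=f(x,y,z)$ in $\C^4$, consider the map $\pi=(x/s,y/s,z/s)$ to $F$, defined for $s\neq0$. The form $\eta=s^q\pi^*\omega$ is invariant under $s\mapsto\zeta s$, so it descends to $\C^3\setminus\{f=0\}$. It is homogeneous of degree $q$, it is killed by the Euler field, and it restricts to $\omega$.

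Let $f,y_1,y_2$ be local coordinates at a smooth point of $f=0$. Since $\pi^*\omega$ is logarithmic along $s=0$, we have $\pi^*\omega=a_0\,ds/s+a_1dy_1+a_2dy_2$, with $a_i$ holomorphic in $s,y_1,y_2$. The functions $s^qa_i$ are invariant and vanish on $s=0$. Hence $s^qa_i=fb_i$, with $b_i$ holomorphic in $f,y_1,y_2$, and
$$\eta=\frac{b_0}{d}\,df+f\,(b_1dy_1+b_2dy_2).$$
So $\eta$ and $df\wedge\eta/f$ are regular outside a set of codimension two, and they are polynomial.
\endproof

Let $e$ be the sum of the numbers $\deg G-\deg G_{\rm red}$ over the members $G$ of $\PPP$ which are not used in $C$. The following proof compares $\eta$ with the form $g_1dg_2-g_2dg_1$. The divisibility properties of the latter form are classical; see \cite{PY,D} for their use in the study of arrangements.

\begin{thm}\label{thmIneq}
Every root $\al$ of $E_C(t)$ satisfies
$$(1-\delta(\al))\,d\ \geq\ (\ell-2)m+e+3.$$
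\end{thm}

\proof
Put $\delta=\delta(\al)$. Since $E_C$ has rational coefficients, $\exp(2\pi i\delta)$ is also one of its roots. As $V_\C$ is stable under conjugation, there is a logarithmic form $\omega$ with eigenvalue $\exp(\pm2\pi i\delta)$ whose class is not in $V_\C$. Lemma \ref{lemEta} gives a form $\eta$ of degree $q=\delta d$ or $q=(1-\delta)d$. In both cases $q\leq(1-\delta)d$.

The form $\rho=g_1dg_2-g_2dg_1$ is also killed by the Euler field. By the exactness of the Koszul complex,
$$\eta\wedge\rho=R\,(x\,dy\wedge dz+y\,dz\wedge dx+z\,dx\wedge dy)$$
for a form $R$ of degree $q+2m-3$.

Suppose that $R=0$. Then $\omega=\phi\,d\theta$ with $\phi\in\C(F)$. Since $\omega$ is closed, $d\phi\wedge d\theta=0$, so $\phi$ is algebraic over $\C(\theta)$ and lies in $\C(\Sigma)$. Thus $\omega$ is the pull-back of a rational form on $\Sigma$. This form has no poles, because $\omega$ is regular and $\tilde\theta$ is surjective. So the class of $\omega$ is in $V_\C$, a contradiction. Hence $R\neq0$.

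Let $\varphi$ be an irreducible factor of multiplicity $a$ of a member $G$. Up to a constant, $\rho=G'dG-G\,dG'$ for any other member $G'$. So, modulo $\varphi^a$, the form $\rho$ is a polynomial multiple of $\varphi^{a-1}d\varphi$, and $\varphi^{a-1}$ divides $R$. If $\varphi$ divides $f$, then $\varphi$ divides $\eta\wedge d\varphi$ by Lemma \ref{lemEta}, and so $\varphi^a$ divides $R$. Taking all the members together, we obtain $q+2m-3\geq\ell m+e$.
\endproof

\begin{cor}\label{cor12}
If $\ell\geq12$, then $E_C(t)=1$. If $\ell\geq8$, then $E_C(t)$ is a power of $t^2-t+1$.
\end{cor}

\proof
Since $d\leq\ell m$, Theorem \ref{thmIneq} gives $\delta(\al)<2/\ell$. Now use \eqref{table}.
\endproof

\section{Halphen pencils and exact Alexander polynomials}

A member of a pencil is {\it multiple} if its equation is a proper power. There are at most two multiple members \cite[Proposition 2.8]{CL}. Their multiplicities are coprime, since the generic member is irreducible. We may therefore choose
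$$g_1=g^p,\qquad g_2=h^k,\qquad p,k\geq1,\quad \gcd(p,k)=1,$$
where $g,h$ are not proper powers and no other member is multiple. We consider reduced polynomials of the following two types, with distinct $c_i\in\C^*$:
\begin{align*}
&{\rm (R)}\qquad f=\prod_{i=1}^{\ell}(g^p-c_ih^k), && n=k\ell;\\
&{\rm (N)}\qquad f=h\prod_{i=1}^{\ell-1}(g^p-c_ih^k), && n=k(\ell-1)+1,\quad k\geq2.
\end{align*}
In both cases $d=nm/k$. Every reduced pencil-type arrangement has type (R), and the arrangements in \eqref{DPS2} are those of type (N).

\begin{thm}\label{thmMain}
With this notation one has
\begin{align*}
\Delta_C(t)&=(t-1)^{r-\ell+1}\,\frac{(t^{pn}-1)^{\ell}}{(t^{n}-1)(t^{p\ell}-1)}\,E_C(t) &&\text{in type {\rm(R)},}\\
\Delta_C(t)&=(t-1)^{r-\ell+1}\,\frac{(t^{pn}-1)^{\ell-1}}{t^{n}-1}\,E_C(t) &&\text{in type {\rm(N)},}
\end{align*}
and every root $\al$ of $E_C(t)$ satisfies
\begin{equation}\label{ineq}
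\delta(\al)\,d\ \leq\ \deg g+\deg h-3.
\end{equation}
In particular, $E_C(t)=1$ if $C$ contains at least $6/p+6/k$ reduced members.
\end{thm}

\proof
Write $f=Q(g,h)$ and let $\Sigma_0$ be the smooth connected curve $Q(u,v)=1$. The map $(g,h):F\to\Sigma_0$ is equivariant if $\zeta$ acts on $\Sigma_0$ by $(u,v)\mapsto(\xi^ku,\xi^pv)$, where $\xi=\exp(2\pi i/pn)$. The quotient map is $u^p/v^k:\Sigma_0\to T$, of degree $pn$. Thus $\Sigma$ covers $\Sigma_0$. To prove that $\Sigma=\Sigma_0$, it is enough to show that the degree $N$ of $\Sigma\to T$ divides $pn$.

The group $\mu_d$ acts on $\C(\Sigma)$ through its quotient of order $N$. Choose $\sigma\in\C(\Sigma)^*$ such that $\psi=\sigma z^{d/N}$ is invariant, so that $\psi\in\C(U)$. Then $\sigma^N=\phi(\theta)$ for a rational function $\phi$ of one variable, and $\phi(\theta)=\psi^Nf/z^d$. So the divisor of $\phi(\theta)$ on $\PP^2$ is congruent to $C$ modulo $N$. Let $o_c$ be the order of $\phi$ at $c\in\PP^1$. Looking at the components of each member, we find modulo $N$
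$$o_{c_i}\equiv1,\qquad p\,o_0\equiv0,\qquad k\,o_\infty\equiv0 \text{ in type (R)},\qquad k\,o_\infty\equiv1 \text{ in type (N)}.$$
All the other $o_c$ are divisible by $N$, because the other members are not multiple. Multiplying $\sum_c o_c=0$ by $pk$, we get $pn\equiv0$. Hence $\Sigma=\Sigma_0$.

The orbits in $\Sigma_0$ with $uv\neq0$ have length $pn$. They are parametrized by a curve of Euler number $-\ell$ in type (R), and $1-\ell$ in type (N). The points with $u=0$ form one orbit of length $n$. In type (R), the points with $v=0$ form one more orbit, of length $p\ell$. Now $\Delta_\Sigma(t)=(t-1)\prod_j(t^j-1)^{-\chi_j}$, where $\chi_j$ is the Euler number of the space of orbits of length $j$. Together with \eqref{defE}, this gives the two formulas.

In type (R) we have $d=\ell m$ and $e\geq 2m-\deg g-\deg h$. In type (N) we have $d=(\ell-1)m+\deg h$ and $e\geq m-\deg g$. In both cases Theorem \ref{thmIneq} gives \eqref{ineq}. Finally, if there are at least $6/p+6/k$ reduced members, then $d\geq6(\deg g+\deg h)$. This is incompatible with \eqref{ineq}, since $\delta(\al)\geq1/6$.
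\endproof

For the $n$-th roots of unity the inequality improves. Indeed, if $\al^n=1$, then $\delta(\al)=j/n$ for an integer $j$, and \eqref{ineq} gives $jm/k<m+m/k$. Hence
\begin{equation}\label{ineq2}
E_C(\al)=0 \text{ and } \al^n=1\quad\Longrightarrow\quad \delta(\al)\leq k/n.
\end{equation}

\begin{thm}\label{thmR}
Let $C$ be a union of $\ell\geq3$ reduced members of a Halphen pencil of index $k$.
\begin{enumerate}
\item If $(k,\ell)\neq(2,3)$, then $m(\al)=\ell-1$ for every primitive $k\ell$-th root of unity $\al$.
\item Let $\ell\geq7$ and let $\al\neq1$ satisfy $\al^{k\ell}=1$. Then $m(\al)=\ell-2$ if $\al^\ell=1$, and $m(\al)=\ell-1$ otherwise.
\end{enumerate}
\end{thm}

\proof
If $\al^{k\ell}=1$, then $\al^{p\ell}=1$ is equivalent to $\al^\ell=1$. So Theorem \ref{thmMain} gives the stated values unless $E_C(\al)=0$. In that case $\delta(\al)\leq1/\ell$ by \eqref{ineq2}, and \eqref{table} shows that $\ell\leq6$ and that $\al$ has order $3$, $4$, $6$ or $10$. If this order is $k\ell$, then $(k,\ell)$ is $(2,3)$ or $(2,5)$. The second pair is excluded because $3/10>1/5$.
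\endproof

\begin{thm}\label{thmN}
Let $C$ have type {\rm(N)}, and let $\al$ be a root of unity whose order $\nu>1$ divides $n=k(\ell-1)+1$. Then $m(\al)=\ell-2$, unless $\ell=3$ or $(\ell,\nu)\in\{(4,4),(4,10),(6,6)\}$.
\end{thm}

\proof
If $m(\al)\neq\ell-2$, then $E_C(\al)=0$, and $\delta(\al)<1/(\ell-1)$ by \eqref{ineq2}. For $\ell=4$ this leaves $\nu=4,6,10$, and $6$ does not divide $3k+1$. For $\ell=5,6$ it leaves $\nu=6$, which does not divide $4k+1$. For $\ell\geq7$ it leaves nothing.
\endproof

\section{Some constructions of pencils}

To produce roots of $E_C$ we use a second expression for $f$. Such expressions are quasi-toric relations in the sense of \cite{CL}. From now on $g_1$ need not be normalized as in Section 3, since $E_C$ does not depend on the generators of $\PPP$.

\begin{lem}\label{lemSecond}
Let $Q'$ be a reduced weighted homogeneous polynomial in two variables, with positive integer weights $w_1,w_2$ and degree $\kappa$ dividing $d$. Suppose that $f/z^d=Q'(A,B)$, where $A,B\in\C(\PP^2)$ and $A^{w_2}/B^{w_1}$ is transcendental over $\C(\theta)$. Then every eigenvalue $\al\neq1$ of the monodromy on the first cohomology of the curve $\Sigma':Q'=1$ is a root of $E_C$.
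\end{lem}

\proof
The pair $(z^{dw_1/\kappa}A,z^{dw_2/\kappa}B)$ defines an equivariant map from $F$, minus a finite set, to the smooth completion $\overline{\Sigma'}$. This map is not constant on a general fiber of $\tilde\theta$. So $H^1(\overline{\Sigma'},\Q)$ injects into the cohomology of that fiber, while $V$ restricts to zero there. Hence $H^1(\overline{\Sigma'},\Q)$ injects into $H^1(F,\Q)/V$. As $Q'$ is reduced, the monodromy fixes the points at infinity of $\Sigma'$. So $\Sigma'$ and $\overline{\Sigma'}$ have the same eigenvalues $\al\neq 1$.
\endproof

For $Q'=A^2-B^3$, $A^2-B^4$ and $A^2-B^5$ we have $\kappa=6$, $4$ and $10$, and we get the primitive $\kappa$-th roots of unity. For $Q'=B(A^2-B^{2k})$ we have $\kappa=2k+1$, and we get all the $\kappa$-th roots of unity other than $1$. Note that it is enough to express $f/z^d$ as $Q'(A,B)$ times the $\kappa$-th power of a rational function.

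\begin{lem}\label{lemHom}
Let $u,v\in\C[x,y]$ be coprime, and suppose that some $u-c_0v$ is irreducible and involves both variables. Let $u-c_iv$ be finitely many reduced polynomials. Give $x,y$ positive integer weights $n_1,n_2$, and suppose that $\deg u>\deg v$ for these weights. Substitute $x^{n_1}+a$ and $y^{n_2}+b$ for $x$ and $y$, with $a,b$ general, and homogenize the results in degree $m=\deg u$, obtaining $g_1,g_2$.

Then $g_1,g_2$ span a pencil in which the members $g_1-c_ig_2$ are reduced. Moreover $g_2=z^{\deg u-\deg v}\,\tilde v$, where $z\nmid\tilde v$ and the factors of $\tilde v$ have the same multiplicities as those of $v$.
\end{lem}

\proof
The substitution is a finite covering of the plane, branched at most along two general lines parallel to the axes. It preserves coprimality and the multiplicities in finitely many given divisors, and it turns weighted degrees into ordinary degrees. The line $x=a$ meets the curve $u=c_0v$ transversally, and the substitution in $x$ is totally ramified there. So the preimage of this curve is reduced and irreducible. The same argument then applies to $y$. Since $z$ divides no $g_1-cg_2$, the member $g_1-c_0g_2$ is irreducible, and hence so is the generic member.
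\endproof

The next result is the main tool. It builds a family of Klein's Galois coverings of $\PP^1$ with polynomial coefficients. It is a function field analogue of the parametrizations of generalized Fermat equations due to Beukers \cite{Be} and Edwards \cite{Ed}.

\begin{prop}\label{propKlein}
Consider three polynomials in $\C[x][\tau]$,
$$u_0=x\tau^j+\cdots,\qquad v_0=\tau^j+\cdots,\qquad \Pi=\tau^b+\cdots\qquad (j\geq1,\ b\geq0),$$
where the dots have lower degree in $\tau$. Assume that $u_0,v_0$ are coprime and that $v_0\Pi$ is reduced. Attach an index $k$ to each root of $v_0$ and an index $\lambda$ to each root of $\Pi$. Assume that the indices greater than $1$ form one of the lists $(k,k)$, $(2,2,2)$, $(2,3,3)$.

Then there is a substitution $\tau=N/D\notin\C(x)$, with $N,D\in\C[x,y]$, after which $u=D^ju_0$ and $v=D^jv_0$ have the following properties.
\begin{enumerate}
\item $v=w^k$ and $D^b\Pi=W^\lambda$, where $w,W\in\C[x,y]$ and $w$ is reduced and not constant.
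\item $u-cv$ is reduced whenever $(u_0-cv_0)\Pi$ is reduced.
\item Lemma \ref{lemHom} applies to $u,v$ for $n_2\gg n_1$, and then $\deg u-\deg v=n_1$.
\end{enumerate}
\end{prop}

\proof
For $x$ outside a finite set, the roots of $v_0\Pi$ are distinct. There is then a Galois covering $\PP^1_y\to\PP^1_\tau$ with exactly the prescribed ramification indices over these roots, unramified elsewhere. Its group is cyclic, the four-group, or the tetrahedral group. It is unique up to a M\"obius transformation of $y$. Since it is Galois and unramified over $\infty$, the normalization $\tau=y+O(1/y)$ at $y=\infty$ makes it unique. Write it as $N/D$, with $N,D$ coprime and monic in $y$. Their coefficients are holomorphic functions of $x$, since locally in $x$ the covering is a fixed one composed with holomorphically varying M\"obius transformations.

We claim that these coefficients are polynomials. Let $\varrho(x)$ be the largest modulus of a root of $v_0\Pi$. The inverse branch $y=\tau+O(1/\tau)$ is univalent on $|\tau|>\varrho$. By the classical theorem of Koebe and Bieberbach \cite[Chapter 1]{Po}, the image of a univalent function with this normalization contains $|y|>2\varrho$. On that image $N/D$ has no zero and no finite pole. Hence all the roots of $N$ and $D$ have modulus at most $2\varrho(x)$. As $v_0\Pi$ is monic, $\varrho$ is locally bounded on $\C$ and has polynomial growth. The claim follows from Riemann's extension theorem and Liouville's theorem.

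The polynomials $v$ and $D^b\Pi$ are monic in $y$. For general $x$, their roots have multiplicity exactly $k$ and $\lambda$ respectively. This proves (1). Also $u,v$ have no common root for general $x$, so they are coprime.

Under the hypothesis of (2), the roots of $u-cv$ are simple for general $x$. Its leading coefficient in $y$ is $x-c$, so it has no repeated factor in $\C[x]$ either. This proves (2).

The function $u/v$ restricts to $x$ on the curve $y=\infty$ in $\C\times\PP^1$. So it is not of the form $\phi(\theta')$ with $\phi$ a rational function of degree at least $2$. By Bertini's theorem, the general $u-cv$ is irreducible. Finally, the leading terms of $u$ and $v$ in $y$ are $xy^i$ and $y^i$, with the same $i>0$. This proves (3).
\endproof

\begin{rk}\label{rkPhi}
Let $\Phi(\theta,x)$ be a polynomial of degree $b$ in $\theta$, with distinct roots for general $x$, such that $\Phi(x,x)=1$. Put
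$$u_0=x\tau+1,\qquad v_0=\tau,\qquad \Pi=\tau^b\,\Phi(x+1/\tau,x).$$
Then $\Pi$ is monic. So Proposition \ref{propKlein} applies when $(b,\lambda,k)$ is $(2,2,2)$, $(2,3,2)$ or $(3,2,1)$. With $\theta=u/v$, it gives
$$v=w^k,\qquad v^b\,\Phi(\theta,x)=W^\lambda,$$
where $x$ and $\theta$ are algebraically independent. Every $u-cv$ is reduced, because $\Phi(c,x)$ is not the zero polynomial.
\end{rk}

\begin{cor}\label{corCubic}
Let $k\geq2$ and consider one of the surfaces
$$A^2-B^3=\theta^6-1,\qquad A^2-B^3=\theta^5-1,\qquad A^2-B^4=\theta^3-1.$$
There is a dominant rational map from $\PP^2$ to this surface under which $\theta=g_1/h^k$ defines a Halphen pencil of index $k$, such that $h$ and the members over the roots of the right hand side are reduced.
\end{cor}

\proof
The closure of the surface in $\PP(3,2,1,1)$, or in $\PP(2,1,1,1)$ in the last case, is a smooth del Pezzo surface of degree $1$ or $2$. On it $\theta$ defines a pencil of reduced anticanonical curves. Blowing down to $\PP^2$, we get a pencil of reduced cubics with at least seven distinct base points. At one of these the members meet transversally. Take this point as $(x:\tau:z)=(0:1:0)$, and take the tangents to the members $\theta=0$ and $\theta=\infty$ as $x=0$ and $z=0$. After scaling, $\theta=(x\tau^2+\cdots)/(\tau^2+\cdots)$ in the chart $z=1$. Now apply Proposition \ref{propKlein} with $\Pi=1$, and Lemma \ref{lemHom} with $n_1=k$.
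\endproof

\begin{lem}\label{lemE8}
Let $P_5$ be a quintic with simple roots, and let $M$ be the affine surface $Z^2-W^3=P_5(Y)$.
\begin{enumerate}
\item There is an \'etale morphism $\C^2\to M$, and its components satisfy $\deg Z>2\deg Y$.
\item There is a dominant rational map $\PP^2\dashrightarrow M$ under which $W=g_1/h^3$ defines a Halphen pencil of index $3$, such that $h$ and the members over any prescribed finite subset of $\C$ are reduced.
\end{enumerate}
\end{lem}

\proof
The closure $Z^2-W^3=s^6P_5(Y/s)$ of $M$ in $\PP(3,2,1,1)$ is a smooth del Pezzo surface of degree $1$, and $s=0$ is a cuspidal anticanonical curve. So this closure is the blow-up of $\PP^2$ at eight smooth points of the cubic $\Gamma:x_0^3=x_1^2x_2$, and $\PP^2\setminus\Gamma$ is an open subset of $M$.

(1) The surface $x_0^3-x_1^2x_2=1$ is \'etale over $\PP^2\setminus\Gamma$. The map
$$(x,y)\mapsto(1+x^2y,\ x,\ 3y+3x^2y^2+x^4y^3)$$
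is an open immersion of $\C^2$ into this surface, which gives the morphism. The form $dZ\wedge dW/P_5'(Y)$ is regular on $M$. So $P_5'(Y)$ divides the non-zero Jacobian determinant of $Z,W$, and $4\deg Y<\deg Z+\deg W$. If $\deg Z\leq2\deg Y$, the equation of $M$ gives $3\deg W=5\deg Y$, a contradiction.

(2) Blow up the cusp of $\Gamma$, with exceptional curve $L$. Then $\Gamma$ becomes a section of self-intersection $5$ of a ruled surface. The elementary transformations at the eight points turn it into a section of self-intersection $-3$. Contracting this section gives $\PP(1,1,3)$. Every prime divisor on $\PP(1,1,3)$ other than $L$ comes from a divisor on $M$.

At the cusp, in the chart $Y=1$, the functions $Z,W$ are local coordinates and $s$ is a unit times $Z^2-W^3$. So the function $W/s^2$, which is the coordinate $W$ on $M$, has order $-3$ along $L$. Thus its polar divisor on $\PP(1,1,3)$ is $3L$. Its other fibers $Z^2=P_5(Y)+c^3$ are reduced and irreducible. We pull back by the cyclic triple covering $\PP^2\to\PP(1,1,3)$ branched over the vertex and a general curve of degree $3$, and conclude as in Lemma \ref{lemHom}.
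\endproof

\section{The optimality of the bounds}

We need two classical identities. Let $\Phi=\sum a_ix^i$ have simple roots, and let $H$ and $G$ denote suitable numerical multiples of its Hessian and of its covariant of degree three. If $\Phi$ is a cubic with discriminant $P$, then
\begin{equation}\label{syz3}
P\,\Phi^2=G^2-H^3.
\end{equation}
If $\Phi$ is a quartic whose invariant $I=12a_0a_4-3a_1a_3+a_2^2$ vanishes, and $P$ is a non-zero numerical multiple of its cubic invariant, then
\begin{equation}\label{syz4}
P\,\Phi^3=G^2-H^3.
\end{equation}
When $a_2=0$ one may take $P=a_0a_3^2+a_4a_1^2$. In both identities $H$ is non-zero and prime to $\Phi$, so $G^2/H^3$ depends on $x$.

\begin{thm}\label{thmSharp}
Let $k\geq1$ and $\ell\geq3$, and assume that
$$(k,\ell)\notin\{(1,10),(1,11),(3,7),(4,7),(5,7)\}.$$
Then the following are equivalent.
\begin{enumerate}
\item $E_C(t)=1$ for every union $C$ of $\ell$ reduced members of a pencil which contains a $k$-th power.
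\item $\ell\geq6+6/k$.
\end{enumerate}
In particular, $E_C(t)=1$ for all unions of $\ell$ reduced members of Halphen pencils if and only if $\ell\geq9$.
\end{thm}

\proof
Theorem \ref{thmMain} shows that (2) implies (1). For the converse we need examples for $3\leq\ell\leq6$ and every $k\geq2$, and for $(k,\ell)=(2,7)$, $(2,8)$, $(1,9)$. In all of them $t^2-t+1$ will divide $E_C$.

For $\ell=6$ we use the first surface in Corollary \ref{corCubic}. Here $f=h^{6k}(\theta^6-1)$, and Lemma \ref{lemSecond} applies.

In the other cases we give polynomials $u,v$, with $v$ a $k$-th power, and a polynomial $P$ with $\ell$ simple roots. We then apply Lemma \ref{lemHom} with weights divisible by $6k$. The form $g_2$ is a $k$-th power. The union of the members over the roots of $P$ has degree divisible by $6$ and affine equation $v^\ell P(\theta)$, where $\theta=u/v$. By Lemma \ref{lemSecond}, it is enough to write $v^\ell P(\theta)$ as a sixth power times $G^2-H^3$, with $G^2/H^3$ transcendental over $\C(\theta)$.

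\smallskip
{\it The cases $\ell=3,4$.} Take respectively
\begin{align*}
\Phi&=x^3+\theta x+1, & W&=1+xy, & P&=-4\theta^3-27,\\
\Phi&=x^3+(\theta+x)(x^2-1), & W&=x+(x^2-1)y, & P&=4\theta^4-71\theta^2+8.
\end{align*}
Here $P$ is the discriminant of $\Phi$ with respect to $x$. The equation $\Phi=W^3$ defines $\theta$ as a polynomial $u\in\C[x,y]$, and we put $v=1$. This polynomial is not constant on the line $x=0$, respectively on the lines $x=\pm1$. Away from these lines its fibers are the curves $W^3=\Phi(c,x)$. So all the fibers are reduced, and the general one is irreducible of genus one. By \eqref{syz3}, $P=W^{-6}(G^2-H^3)$.

\smallskip
{\it The case $\ell=5$.} In Lemma \ref{lemE8} (1) take $u=Y$, $v=1$ and $P=P_5$, so that $P(u)=Z^2-W^3$. All the fibers of $u$ are reduced, since this holds on $M$. Hence $u$ is not a polynomial of degree at least $2$ in another polynomial, and its general fiber is irreducible. This fiber is not a line, because it dominates a curve of genus one. The functions $Z^2/W^3$ and $Y$ are algebraically independent, since the map to $M$ is dominant.

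\smallskip
{\it The case $(k,\ell)=(2,7)$.} In Lemma \ref{lemE8} (1) take $P_5=Y^5-Y^2+1$, and put $u=Z-1$, $v=Y^2$. Then $\deg u>\deg v$. On $M$, the functions $u,v$ have finitely many common zeros and the curves $u=cv$ are reduced. So the same holds on $\C^2$. The cubic in $Y$
$$\Phi=2\theta+1+\theta^2Y^2-Y^3$$
satisfies $v\Phi=Z^2-P_5(Y)=W^3$. Its discriminant is
$$P=-(2\theta+1)(4\theta^6+54\theta+27).$$
The sextic factor does not vanish at $-1/2$. A double root of it would satisfy both $\theta^5=-9/4$ and $\theta=-3/5$. So $P$ has seven simple roots. By \eqref{syz3},
$$v^7P=(Y^3/W)^6(G^2-H^3),$$
and $Y,\theta$ are algebraically independent.

It remains to check that the generic member obtained from the construction of Lemma \ref{lemHom} is irreducible. If not, Stein factorization would present $C$ as a union of at least $14$ reduced members of a pencil of lower degree. Lemma \ref{lemSecond} would apply to that pencil as well, contradicting Corollary \ref{cor12}.

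\smallskip
{\it The case $(k,\ell)=(2,8)$.} Take
$$\Phi=1+\theta^2+(\theta^2-1)x^2-\theta x^3.$$
It is quadratic in $\theta$, with $\Phi(x,x)=1$ and $\Phi(\theta,0)=1+\theta^2$. Remark \ref{rkPhi} gives $u,v$ with $v=w^2$ and $v^2\Phi=W^3$. The discriminant of $\Phi$ with respect to $x$ is
$$P=-(1+\theta^2)(4\theta^6+15\theta^4+39\theta^2-4).$$
The cubic $4s^3+15s^2+39s-4$ has positive derivative on the real line, so its roots are simple. They differ from $0$ and $-1$. Hence $P$ has eight simple roots, and \eqref{syz3} gives $v^8P=(v^2/W)^6(G^2-H^3)$.

\smallskip
{\it The case $(k,\ell)=(1,9)$.} Take
$$\Phi=(1+\theta^3)-4\theta^2x+3(1+\theta^3)x^3-3\theta^2x^4.$$
It is cubic in $\theta$, with $\Phi(x,x)=1$ and $\Phi(\theta,0)=1+\theta^3$. Remark \ref{rkPhi} gives $u,v$ with $v^3\Phi=W^2$. As a quartic in $x$, it has $I=0$ and
$$P=9(1+\theta^3)^3-48\,\theta^6.$$
The critical values of $(1+s)^3/s^2$ are $0$, $27/4$ and $\infty$, so $P$ has nine simple roots. By \eqref{syz4}, $v^9P=(v^3/W)^6(G^2-H^3)$.
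\endproof

The example with $\ell=6$ also shows that the condition $\ell\geq7$ in Theorem \ref{thmR} (2) cannot be lowered, for any index $k$. The remaining exceptions in Section 3 are needed too.

\begin{thm}\label{thmExc}
There are arrangements for which the following hold.
\begin{enumerate}
\item The inequality \eqref{DPS1} is strict, with $(k,\ell)=(2,3)$.
\item The inequality \eqref{DPS2} is strict for all $\al\neq1$, with $\ell=3$ and any given $k\geq2$.
\item The inequality \eqref{DPS2} is strict for $\al$ of order $\nu$, where $(\ell,\nu)$ is any of $(4,4)$, $(4,10)$, $(6,6)$.
\end{enumerate}
\end{thm}

\proof
By Theorem \ref{thmMain}, it is enough to show each time that $E_C(\al)=0$.

(1) Let $\varepsilon$ be a primitive cubic root of unity. Put $\beta=\varepsilon\theta+(1-\varepsilon)x$ and $\Phi=1-\theta^3+\beta^3$. This polynomial is irreducible and quadratic in $\theta$, and $\Phi(x,x)=1$. Remark \ref{rkPhi} gives $v=w^2$ and $v^2\Phi=W^2$. Hence
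$$v^3(1-\theta^3)=(wW)^2-(v\beta)^3.$$
We apply Lemma \ref{lemHom} with weights divisible by $6$, and then Lemma \ref{lemSecond}. The index is exactly $2$, because $w$ is reduced and not constant.

(2) Define $a,b,u,u'\in\C[x,y]$ by
$$a+b\sqrt x=(y+\sqrt x)^k,\qquad u+u'\sqrt x=(1+x^k\sqrt x)(a+b\sqrt x)^2,$$
and put $w=y^2-x$. Then $w^k=a^2-xb^2$ and $u=a^2+xb^2+2x^{k+1}ab$, so
$$u-w^k=2xb\,(b+x^ka),\qquad u+w^k=2a\,(a+x^{k+1}b).$$
For general $x$, the map $y\mapsto a/b$ has degree $k$ and is branched only over $\pm\sqrt x$. The leading coefficients of $a$ and $b$ in $y$ are constants. It follows that $w(u^2-w^{2k})$ is reduced.

Since $\deg u=3k$, homogenization gives $\theta=u/w^k=g_1/h^k$, with $h=z(y^2-xz)$ and $z\nmid g_1$. As $x\to\infty$, the function $\theta(x,cx^{k+1})$ tends to $1+2k/c$, which has degree one in $c$. So $\theta$ is not composite, and the generic member is irreducible. Thus $f=h(g_1^2-h^{2k})$ has type (N), with $\ell=3$ and $d=3(2k+1)$.

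Taking norms gives $u^2-xu'^2=(1-x^{2k+1})w^{2k}$, that is,
$$f/z^d=w(u^2-w^{2k})=(xw)\bigl(u'^2-(xw)^{2k}\bigr).$$
The function $\theta'=u'/(xw)^k$ satisfies $\theta^2-1=x^{2k+1}(\theta'^2-1)$, so it is transcendental over $\C(\theta)$. Lemma \ref{lemSecond} applies with $Q'=B(A^2-B^{2k})$.

(3) For $(6,6)$ and $(4,4)$, use the second and the third surface in Corollary \ref{corCubic}, with any $k\geq2$ such that $\nu$ divides $n=k(\ell-1)+1$. Then $f=h^n(\theta^{\ell-1}-1)$. For $(4,10)$, use Lemma \ref{lemE8} (2) with $P_5=Y^5+1$. Then $k=3$ and $f=h(g_1^3+h^9)=h^{10}(Z^2-Y^5)$. In each case Lemma \ref{lemSecond} applies.
\endproof

\begin{rk}\label{rkOpen}
We have not been able to decide the five pairs excluded in Theorem \ref{thmSharp}. For them, \eqref{ineq} shows that $E_C(t)$ is a power of $t^2-t+1$, possibly trivial. In particular, for arbitrary pencils, the least number which can replace $12$ in Corollary \ref{cor12} is $10$, $11$ or $12$.
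\end{rk}

\section{Conic-line arrangements in elliptic pencils}

We now consider Halphen pencils in the classical sense, allowing $k=1$. Thus $m=3k$, $\deg h=3$, and we assume that there are nine distinct base points, each of multiplicity $k$ on every member. Blowing them up gives a relatively minimal elliptic fibration $X\to\PP^1$. Its fibers are the strict transforms of the members, and only $h^k$ can be multiple. So $p=1$. We use Kodaira's classification of singular fibers and of their local monodromies \cite[Chapter V]{BHPV}.

\begin{thm}\label{thmEll}
Let $C$ be a conic-line arrangement formed by $\ell\geq3$ reduced members of such a pencil, with ordinary singularities at the base points. Then $\Delta_C(t)$ is given by \eqref{formula}, with two exceptions.
\begin{enumerate}
\item If $\ell=3$ and the three fibers have type $IV$, then $E_C(t)=t^2+t+1$.
\item If $\ell=4$ and the four fibers have type $III$, then $E_C(t)=t^2+1$.
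\end{enumerate}
\end{thm}

\proof
Here $n=k\ell$ and $d=3n$. We first show that every root $\al$ of $E_C$ satisfies $\al^n=1$. Otherwise its order is divisible by $3$. A root $\al\neq1$ of $\Delta_C$ is a root of the local Alexander polynomial of some singularity of $C$, see \cite[Corollary 6.4.16]{Sheaves}. The base points contribute only $n$-th roots of unity. The other singularities are $A_1$, $A_3$ or $D_4$, and contribute only the orders $1$, $4$ and $3$. So $\al$ has order $3$. But \eqref{ineq} reads $\delta(\al)\leq1/\ell$, which forces $\ell=3$ and $\al^n=1$, a contradiction.

Hence $E_C$ can be computed on $F/\mu_3$. This surface is birational to a resolution $X'$ of $X\times_{\PP^1}\overline\Sigma$, where $\overline\Sigma$ is the smooth completion of $\Sigma:v^n\prod_i(\theta-c_i)=1$. The eigenspaces of $H^1(F,\C)$ for the eigenvalues other than $1$ have pure weight one \cite{DP}, so they come from a smooth compactification. Therefore $E_C$ is the characteristic polynomial on $H^1(X',\Q)/H^1(\overline\Sigma,\Q)$. This space has even dimension. By the invariant cycle theorem \cite{De}, it is the part of the first cohomology of a smooth fiber fixed by the monodromy of $X'\to\overline\Sigma$. So $E_C\neq1$ exactly when the homological monodromy of $X\to\PP^1$ factors through the cyclic Galois group of $\overline\Sigma\to\PP^1$, and then $\deg E_C=2$.

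Suppose that it factors. The loops around the $c_i$ have the same image in this group. So the $\ell$ fibers have the same monodromy, of finite order, and they are all of type $III$ or all of type $IV$. Every other local monodromy is trivial: the only other possible branch point corresponds to the multiple fiber, where the monodromy is unipotent. So the other fibers have Euler number zero. Since $\chi(X)=12$, we are in case (1) or (2).

Conversely, in these two cases the other fibers have Euler number zero. The $j$-invariant has no pole, so it is constant. The monodromy then acts on the holomorphic $1$-form of the fiber by the same primitive $\ell$-th root of unity around each $c_i$. It therefore factors through the Galois group, and $E_C$ is the $\ell$-th cyclotomic polynomial.
\endproof

\begin{rk}
For the Hesse arrangement of conics one has $k=2$, $\ell=4$, $r=12$, and the four fibers have type $I_3$. Theorem \ref{thmEll} gives
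$$\Delta_C(t)=(t-1)^9\,\frac{(t^8-1)^3}{t^4-1},$$
which is the polynomial found by computer in \cite[Theorem 5.4]{DPS}.

For $k=1$ the theorem completes the computations in \cite{Ma}. Six conic-line members always give $\Delta_C(t)=(t-1)^{r-5}(t^6-1)^4$. Four members give $(t-1)^{r-3}(t^4-1)^2$, multiplied by $t^2+1$ exactly when each member is a conic together with a tangent line.
\end{rk}

\end{document}
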